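\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\check X_\Sigma}

\title{\normalsize\textbf{Factoring morphisms of tropical Lagrangian sections\\ and powers of the irrelevant ideal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under toric mirror symmetry, degree zero morphisms between tropical Lagrangian sections form the Cox ring, and the question of whether they factor is Oda's question on multiplication of sections. We prove, in every dimension, the part of such a factorization that concerns supports. If an ample line bundle on a smooth projective toric variety has minimal degree $\ell$ on invariant curves, then all of its sections lie in the $\ell$-th power of the irrelevant ideal, and the exponent is sharp. It follows that the fan of a toric Fano manifold of pseudo-index $\iota$ has $\iota$ maximal cones with pairwise disjoint complements, and that the summands in any splitting of the anticanonical class into ample classes have pairwise coprime monomial sections. The proof is a rounding theorem for simple polytopes. Oda's question itself is not settled here.
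\end{abstract}

\section{Introduction}

Let $\X$ be a smooth projective toric variety of dimension $n$, and let $A$ be the set of primitive generators of its fan. The mirror of $\X$ is $(\CC^*)^n$ with the Hori--Vafa superpotential
\[W_\Sigma=\sum_{\alpha\in A}c_\alpha z^\alpha,\]
or with the stop $\mathfrak f_\Sigma$ that replaces it in partially wrapped Floer theory. Hanlon and Hicks \cite{HH}, building on \cite{Ab}, showed that tropical Lagrangian sections generate $\mathcal W((\CC^*)^n,\mathfrak f_\Sigma)$. They also described the mirrors of tensoring by a line bundle, multiplying by a monomial, including a toric divisor and restricting to an invariant open set.

To pass from toric divisors to complete intersections, one needs to factor monomials. Suppose that $-K=\mathcal L_1+\cdots+\mathcal L_m$. The mirror constructions of Batyrev--Borisov \cite{BB} and Givental \cite{Gi} begin with a \emph{nef partition}, that is, a factorization of $\prod_{\alpha\in A}x_\alpha$ into sections of the $\mathcal L_i$. Such a factorization splits $W_\Sigma$ into $m$ pieces. When the $\mathcal L_i$ are ample, its existence is a case of Oda's question \cite{Od}: is the multiplication map
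\begin{equation}\label{eq:oda}
H^0(\mathcal L_1)\otimes\cdots\otimes H^0(\mathcal L_m)\longrightarrow H^0(\mathcal L_1+\cdots+\mathcal L_m)
\end{equation}
surjective for ample line bundles on a smooth projective toric variety? On the mirror, this asks whether the corresponding Floer product of tropical sections is surjective.

The answer is yes for surfaces \cite{Fa}. For powers of one line bundle it is yes in dimension three \cite{CL}, and there is recent work on polytopes that are combinatorially products of simplices \cite{CLL}. The classical results valid for all toric varieties require degrees that grow with the dimension \cite{EW,BGT}.

Surjectivity of \eqref{eq:oda} has a consequence that involves only the combinatorics of $\Sigma$. Every monomial of ample degree lies in the irrelevant ideal $B$ of the Cox ring $S$, so a product of $m$ of them lies in $B^m$. For $\prod_\alpha x_\alpha$, membership in $B^2$ says that two cones of $\Sigma$ contain all of its rays. This is a two-colouring problem for the hypergraph of primitive collections, and it can fail on singular varieties (Example~\ref{ex:demicube}). We show that it never obstructs \eqref{eq:oda} on a smooth, or even simplicial, toric variety.

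\subsection{Statement of results}

\begin{mainthm}[Restatement of Theorem~\ref{thm:order} in the smooth case]\label{main:order}
Let $\mathcal L$ be an ample line bundle on a smooth projective toric variety, and let $\ell$ be its minimal degree on a torus invariant curve. Then
\[S_{\mathcal L}\subset B^{\ell}\qquad\text{and}\qquad S_{\mathcal L}\not\subset B^{\ell+1}.\]
\end{mainthm}

Convexity places $S_{\mathcal L}$ in the integral closure of $B^\ell$, and the Brian\c{c}on--Skoda theorem then gives only $S_{\mathcal L}\subset B^{\ell-|A|+1}$. The content of Theorem~\ref{main:order} is that nothing is lost, whatever the dimension. We do not assume that $\mathcal L$ is a sum of $\ell$ ample classes.

\begin{maincor}[Restatement of Corollaries~\ref{cor:supports} and~\ref{cor:ci}]\label{main:ci}
Let $\mathcal L_1,\dots,\mathcal L_m$ be ample line bundles on a projective simplicial toric variety. Then $S_{\mathcal L_1+\cdots+\mathcal L_m}\subset B^m$. If $-K-\sum_i\mathcal L_i$ is nef, the $\mathcal L_i$ have pairwise coprime monomial sections.
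\end{maincor}

\begin{maincor}[Restatement of Corollary~\ref{cor:fano}]\label{main:fano}
The fan of a toric Fano manifold of pseudo-index $\iota$ has maximal cones $\sigma_1,\dots,\sigma_\iota$ such that each ray belongs to all but at most one of them. If $\iota\geq2$, then $W_\Sigma$ is a sum of two Laurent polynomials, each of which has the form $z_1+\cdots+z_k$ in suitable coordinates on the torus.
\end{maincor}

The closest earlier result that we know is Casagrande's proof of the generalized Mukai inequality $\rho(\iota-1)\leq n$ for toric Fano varieties \cite{Ca}, where $\rho$ is the Picard number. That inequality says that $A$ has at least $\iota\rho$ elements. Corollary~\ref{main:fano} finds $\iota$ disjoint bases of the Picard group among the toric divisors.

\begin{rem}
These results fall short of answering Oda's question. The coprime monomials in Corollary~\ref{main:ci} need not be squarefree, so they need not form a nef partition. Our argument applies to all simplicial toric varieties, where \eqref{eq:oda} can fail (Example~\ref{ex:tetra}). Controlling the exponents will therefore need a further use of smoothness.
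\end{rem}

\begin{rem}
The proof combines two known ideas. The first is iterated relaxation from combinatorial optimization \cite{BF,LST,LRS}: pass to an extreme point, then discard the constraints that can no longer be violated. The second is the count of vanishing facet functions at a well-chosen vertex, which underlies \cite{Ca}. We use that count on every face of a simple polytope, in place of the uncrossing arguments that usually drive iterated relaxation.
\end{rem}

\subsection{Outline}

Section~\ref{sec:background} fixes notation and recalls what we need from mirror symmetry. Section~\ref{sec:rounding} proves the rounding theorem and uses no toric geometry. We deduce Theorem~\ref{main:order} in Section~\ref{sec:order}. Section~\ref{sec:applications} contains the applications, followed by examples that mark the limits of the method.

\section{Background}\label{sec:background}

We work over $\CC$ and write line bundles additively. Standard facts about toric varieties are taken from \cite{CLS}.

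\subsection{Notation for toric varieties: polytopes and the Cox ring}

Let $N$ and $M$ be dual lattices of rank $n\geq1$, and let $\Sigma$ be a complete simplicial fan in $N_\RR$ with $\X$ projective. We identify a cone with its set of primitive generators, and write $\Sigma(n)$ for the set of maximal cones. The Cox ring \cite{Co} is
\[S=\CC[x_\alpha:\alpha\in A],\]
graded by the class group, with $\deg x_\alpha=[D_\alpha]$. Its graded piece $S_{\mathcal L}$ is $H^0(\X,\mathcal L)$. The \emph{irrelevant ideal} $B$ is generated by the monomials
\[b_\sigma=\prod_{\alpha\notin\sigma}x_\alpha,\qquad\sigma\in\Sigma(n).\]

An $\RR$-divisor $D=\sum_\alpha d_\alpha D_\alpha$ determines affine functions and a polytope,
\[h^D_\alpha(p)=\langle p,\alpha\rangle+d_\alpha,\qquad P_D=\{p\in M_\RR: h^D_\alpha(p)\geq0\text{ for all }\alpha\}.\]
For $\sigma\in\Sigma(n)$, let $v^D_\sigma$ be the unique point where $h_\alpha^D$ vanishes for every $\alpha\in\sigma$. The numbers $h^D_\alpha(v^D_\sigma)$ depend only on the class of $D$, and do so linearly. The divisor $D$ is nef exactly when all of them are non-negative, and ample exactly when they are positive for all $\alpha\notin\sigma$.

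If $D$ is ample, then $P_D$ is a simple $n$-dimensional polytope whose vertices are the $v^D_\sigma$ and whose facets are the sets $\{h^D_\alpha=0\}$. If $D$ is also Cartier, each $v_\sigma^D$ is a lattice point. It then defines the \emph{vertex monomial}
\begin{equation}\label{eq:vertex}
s^D_\sigma=\prod_{\alpha\notin\sigma}x_\alpha^{\,h^D_\alpha(v^D_\sigma)}\in S_{[D]},
\end{equation}
which involves exactly the same variables as $b_\sigma$.

\subsection{Tropical Lagrangian sections}\label{subsec:sections}

Suppose that $\X$ is smooth. By \cite{HH}, there is a quasi-equivalence
\[\operatorname{Tw}\mathcal W((\CC^*)^n,\mathfrak f_\Sigma)\simeq D^b_{\mathrm{dg}}\operatorname{Coh}(\X)\]
taking the tropical Lagrangian section $L(D)$ of a toric divisor $D$ to $\mathcal O(D)$. It identifies
\[H^0\operatorname{Hom}(L(E),L(E+D))\cong S_{[D]},\]
and composition with multiplication. We use this only to restate Theorem~\ref{main:order} on the mirror in Section~\ref{subsec:floer}.

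\section{Rounding on simple polytopes}\label{sec:rounding}

In this section $A$ is any finite set.

\begin{df}\label{df:gapped}
A \emph{gapped polytope} is a polytope $P$ with affine functions $h_\alpha$, $\alpha\in A$, on its affine span, satisfying the following conditions.
\begin{enumerate}
\item $P$ is the set where all the $h_\alpha$ are non-negative.
\item Exactly $\dim P$ of the $h_\alpha$ vanish at each vertex.
\item At each vertex, every $h_\alpha$ that does not vanish is at least $1$.
\end{enumerate}
\end{df}

We will repeatedly use that an affine function which attains its minimum on a polytope at a relative interior point is constant. In particular, if $h_\alpha$ vanishes at a relative interior point of a face, then it vanishes on that face.

\begin{lem}\label{lem:count}
Let $F$ be a face of a gapped polytope, and let $p$ lie in the relative interior of $F$. Let $T\subset A$ be a set with $h_\alpha(p)>0$ for all $\alpha\in T$. Then
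\[\sum_{\alpha\in T}h_\alpha(p)\geq|T|-\dim F.\]
If equality holds, then $\sum_{\alpha\in T}h_\alpha$ is constant on $F$.
\end{lem}

\begin{proof}
Put $f=\sum_{\alpha\in T}h_\alpha$, and choose a vertex $v$ of $F$ where $f|_F$ is minimal. By conditions 1 and 2, the functions vanishing at $v$ are affine coordinates in which $P$ is an orthant near $v$. Exactly $\dim P-\dim F$ of them vanish on $F$, and their labels are not in $T$. So at most $\dim F$ of the functions labelled by $T$ vanish at $v$. By condition 3,
\[f(p)\geq f(v)\geq|T|-\dim F.\]
In the case of equality, $f|_F$ is minimal at $p$, and hence constant.
\end{proof}

Now fix gapped polytopes $(P_i,h^i_\alpha)$, $1\leq i\leq m$, with the same label set $A$, and integers $k_\alpha\geq0$. For a point $p=(p_1,\dots,p_m)$ of $\Pi=P_1\times\cdots\times P_m$, define
\[g_\alpha(p)=\sum_{i=1}^m h^i_\alpha(p_i),\qquad \nu_\alpha(p)=\#\{i:h^i_\alpha(p_i)>0\}.\]
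Call a vertex $v$ of $\Pi$ \emph{admissible} if $\nu_\alpha(v)\leq k_\alpha$ for all $\alpha$.

\begin{thm}\label{thm:rounding}
Every $p\in\Pi$ with $g_\alpha(p)\leq k_\alpha$ for all $\alpha$ is a convex combination of admissible vertices. In particular, if such a point exists, so does an admissible vertex.
\end{thm}

\begin{proof}
Say that $\alpha$ is \emph{crowded} at $p$ if $\nu_\alpha(p)\geq k_\alpha+1$. Say that $p$ is \emph{good} if $g_\alpha(p)\leq k_\alpha$ for every $\alpha$ that is crowded at $p$. The points in the statement are good. We prove that every good point $p$ is a convex combination of admissible vertices, by induction on the dimension of the face $F=F_1\times\cdots\times F_m$ that contains $p$ in its relative interior.

Suppose that $\dim F=0$. Condition 3 gives $\nu_\alpha(p)\leq g_\alpha(p)$ for every $\alpha$. A crowded label would thus satisfy $k_\alpha+1\leq g_\alpha(p)\leq k_\alpha$. So no label is crowded, and $p$ is admissible.

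Suppose that $\dim F>0$. Let $U$ be the set of labels crowded at $p$, and consider the polytope
\[Z=\{q\in F:g_\alpha(q)\leq k_\alpha\text{ for all }\alpha\in U\},\]
which contains $p$. For $q\in F$ we have $\nu_\alpha(q)\leq\nu_\alpha(p)$, with equality when $q$ is in the relative interior. Hence every point of $Z$ is good. Since $p$ is a convex combination of vertices of $Z$, it is enough by induction to show that each vertex of $Z$ lies on a proper face of $F$.

Assume instead that a vertex $q$ of $Z$ lies in the relative interior of $F$. Near $q$, the polytope $Z$ is cut out of the affine span of $F$ by the inequalities indexed by $U$ alone. So there is a subset $T\subset U$ such that
\begin{itemize}
\item $|T|=\dim F$,
\item $g_\alpha(q)=k_\alpha$ for all $\alpha\in T$, and
\item the linear parts of the $g_\alpha|_F$, $\alpha\in T$, are linearly independent.
\end{itemize}
Put $T_i=\{\alpha\in T:h^i_\alpha(q_i)>0\}$. Applying Lemma~\ref{lem:count} to each $q_i\in F_i$ gives
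\begin{align*}
\sum_{\alpha\in T}k_\alpha=\sum_{i=1}^m\sum_{\alpha\in T_i}h^i_\alpha(q_i)
&\geq\sum_{i=1}^m\bigl(|T_i|-\dim F_i\bigr)\\
&=\sum_{\alpha\in T}\nu_\alpha(q)-|T|\;\geq\;\sum_{\alpha\in T}k_\alpha,
\end{align*}
where the last step uses that the labels in $T$ are crowded at $q$. Equality must therefore hold in every application of the lemma, so $\sum_{\alpha\in T_i}h^i_\alpha$ is constant on $F_i$ for each $i$. For $\alpha\in T\setminus T_i$, the function $h^i_\alpha$ vanishes on $F_i$. Summing over $i$, we find that $\sum_{\alpha\in T}g_\alpha$ is constant on $F$. As $T$ is non-empty, this contradicts linear independence.
\end{proof}

\section{Powers of the irrelevant ideal}\label{sec:order}

Let $\X$ be projective and simplicial. For an ample $\RR$-divisor $D$, define positive numbers
\[\gamma_\alpha(D)=\min_{\sigma\in\Sigma(n),\ \alpha\notin\sigma}h^D_\alpha(v^D_\sigma),\qquad\gamma(D)=\min_{\alpha\in A}\gamma_\alpha(D).\]
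They depend only on the class of $D$.

\begin{lem}\label{lem:gap}
Let $D$ be an ample $\RR$-divisor.
\begin{enumerate}
\item If $[D]$ is the sum of $m$ ample Cartier classes and a nef class, then $\gamma(D)\geq m$.
\item If $\X$ is smooth, then $\gamma(D)$ is the minimum of $D\cdot C$ over invariant curves $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\notin\sigma$, the number $h^D_\alpha(v^D_\sigma)$ is linear in $[D]$. It is a positive integer for an ample Cartier class and non-negative for a nef class. This proves the first claim.

For the second, let $\ell$ be the minimum of $D\cdot C$. Consider an edge of $P_D$ with endpoints $w$ and $w'$, and let $C$ be the corresponding curve. There is a unique $\alpha$ with $h^D_\alpha(w)=0<h^D_\alpha(w')$. We have $w'-w=(D\cdot C)e$, where $e\in M$ is primitive. By smoothness $\langle e,\alpha\rangle=1$, so
\begin{equation}\label{eq:edge}
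h^D_\alpha(w')=D\cdot C.
\end{equation}
Taking an edge with $D\cdot C=\ell$ shows that $\gamma(D)\leq\ell$. Conversely, let $v$ be any vertex and $\alpha$ any label with $h^D_\alpha(v)>0$. There is an edge path from $v$ to the facet $\{h^D_\alpha=0\}$ along which $h^D_\alpha$ strictly decreases. Applying \eqref{eq:edge} to its last edge gives $h^D_\alpha(v)\geq\ell$.
\end{proof}

The following form of the rounding theorem treats each ray with its own gap.

\begin{thm}\label{thm:cones}
Let $D=\sum_\alpha d_\alpha D_\alpha$ be an ample $\RR$-divisor with all $d_\alpha\geq0$, and let $m\geq1$. There are maximal cones $\sigma_1,\dots,\sigma_m$, not necessarily distinct, such that
\[\#\{i:\alpha\notin\sigma_i\}\leq\left\lceil\frac{m\,d_\alpha}{\gamma_\alpha(D)}\right\rceil\qquad\text{for every }\alpha\in A.\]
Moreover, the origin of $M_\RR$ is a convex combination of the sums $v^D_{\sigma_1}+\cdots+v^D_{\sigma_m}$ over all such tuples.
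\end{thm}

\begin{proof}
The polytope $P_D$, with the functions $h^D_\alpha/\gamma_\alpha(D)$, is gapped. It contains the origin because $d_\alpha\geq0$. Take $m$ copies of it, set $k_\alpha=\lceil md_\alpha/\gamma_\alpha(D)\rceil$, and let $p=(0,\dots,0)$. Then
\[g_\alpha(p)=m\,d_\alpha/\gamma_\alpha(D)\leq k_\alpha.\]
At the vertex $(v^D_{\sigma_1},\dots,v^D_{\sigma_m})$, the number $\nu_\alpha$ counts the $i$ with $\alpha\notin\sigma_i$. Both claims now follow from Theorem~\ref{thm:rounding}.
\end{proof}

\begin{thm}\label{thm:order}
Let $D$ be an ample Weil divisor on a projective simplicial toric variety. Then $S_{[D]}\subset B^m$ for every positive integer $m\leq\gamma(D)$. If $D$ is Cartier, then $\gamma(D)$ is an integer and $S_{[D]}\not\subset B^{\gamma(D)+1}$.
\end{thm}

\begin{proof}
The space $S_{[D]}$ is spanned by monomials. Let $\prod_\alpha x_\alpha^{d_\alpha}$ be one of them, and replace $D$ by the linearly equivalent divisor $\sum_\alpha d_\alpha D_\alpha$. Since $m\leq\gamma_\alpha(D)$ and $d_\alpha$ is a non-negative integer, we have $\lceil md_\alpha/\gamma_\alpha(D)\rceil\leq d_\alpha$. Theorem~\ref{thm:cones} therefore gives maximal cones with
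\begin{equation}\label{eq:divides}
b_{\sigma_1}\cdots b_{\sigma_m}\ \text{ dividing }\ \prod_{\alpha}x_\alpha^{d_\alpha}.
\end{equation}
This proves the containment.

Now let $D$ be Cartier. Choose $\sigma$ and $\alpha\notin\sigma$ with $h^D_\alpha(v^D_\sigma)=\gamma(D)$. This is the exponent of $x_\alpha$ in the vertex monomial $s^D_\sigma$ of \eqref{eq:vertex}. If $b_\tau$ divides $s^D_\sigma$, then $A\setminus\tau\subset A\setminus\sigma$, and so $\tau=\sigma$. Hence $s^D_\sigma$ lies in $B^j$ only if $b_\sigma^j$ divides it, which forces $j\leq\gamma(D)$.
\end{proof}

Theorem~\ref{main:order} follows from Theorem~\ref{thm:order} and the second part of Lemma~\ref{lem:gap}.

\section{Applications}\label{sec:applications}

\subsection{Factoring morphisms of tropical sections}\label{subsec:floer}

Let $\X$ be smooth, and put $E_\sigma=\sum_{\alpha\notin\sigma}D_\alpha$. This divisor is the complement of the affine chart of $\sigma$. Under the identification in Section~\ref{subsec:sections}, its defining section $b_\sigma$ gives a morphism $L(E)\to L(E+E_\sigma)$ for every toric divisor $E$. We call these the \emph{chart morphisms}.

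\begin{cor}\label{cor:floer}
Let $D$ be an ample toric divisor of minimal degree $\ell$ on invariant curves. Every monomial morphism $L(0)\to L(D)$ factors in the cohomological category as
\[L(0)\to L(E_{\sigma_1})\to\cdots\to L(E_{\sigma_1}+\cdots+E_{\sigma_\ell})\to L(D),\]
where the first $\ell$ arrows are chart morphisms. Some monomial morphism has no such factorization with $\ell+1$ chart morphisms.
\end{cor}

\begin{proof}
Such a factorization is the same as the divisibility \eqref{eq:divides} with $m=\ell$. The last claim is the non-containment in Theorem~\ref{main:order}.
\end{proof}

\subsection{Products of ample classes and complete intersections}

In this subsection $\X$ is projective and simplicial, and $\mathcal L_1,\dots,\mathcal L_m$ are ample line bundles.

\begin{cor}\label{cor:supports}
For every monomial $\prod_\alpha x_\alpha^{d_\alpha}$ of degree $\mathcal L_1+\cdots+\mathcal L_m$, there are vertex monomials $s_i\in S_{\mathcal L_i}$ such that each $x_\alpha$ occurs in at most $d_\alpha$ of them. In particular, $S_{\mathcal L_1+\cdots+\mathcal L_m}\subset B^m$.
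\end{cor}

\begin{proof}
Lemma~\ref{lem:gap} gives $\gamma(\mathcal L_1+\cdots+\mathcal L_m)\geq m$. Choose cones as in \eqref{eq:divides}, and let $s_i$ be the vertex monomial of $\mathcal L_i$ at $\sigma_i$. It involves the same variables as $b_{\sigma_i}$.
\end{proof}

\begin{cor}\label{cor:ci}
If $-K-\sum_i\mathcal L_i$ is nef, there are pairwise coprime vertex monomials $s_i\in S_{\mathcal L_i}$.
\end{cor}

\begin{proof}
The Weil divisor $-K=\sum_\alpha D_\alpha$ is ample, and $\gamma(-K)\geq m$ by Lemma~\ref{lem:gap}. By \eqref{eq:divides}, some product $b_{\sigma_1}\cdots b_{\sigma_m}$ divides $\prod_\alpha x_\alpha$. Its factors are pairwise coprime, and so are the vertex monomials of the $\mathcal L_i$ at the $\sigma_i$.
\end{proof}

Pairwise coprime non-constant monomials form a regular sequence. Thus the family of complete intersections of type $(\mathcal L_1,\dots,\mathcal L_m)$ has a torus invariant member, which may be non-reduced.

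\subsection{Toric Fano manifolds}

The pseudo-index of a Fano manifold is the least anticanonical degree of a rational curve on it.

\begin{cor}\label{cor:fano}
Let $\X$ be a toric Fano manifold of pseudo-index $\iota$.
\begin{enumerate}
\item There are maximal cones $\sigma_1,\dots,\sigma_\iota$ whose complements in $A$ are pairwise disjoint.
\item If $\iota\geq2$, two invariant affine charts cover $\X$ outside a set of codimension at least two.
\item If $\iota\geq2$, then $W_\Sigma=W'+W''$, where each of $W'$ and $W''$ takes the form $z_1+\cdots+z_k$ after its own monomial change of coordinates and rescaling.
\end{enumerate}
\end{cor}

\begin{proof}
Invariant curves are rational, so $\gamma(-K)\geq\iota$ by Lemma~\ref{lem:gap}. Applying \eqref{eq:divides} to $\prod_\alpha x_\alpha$ proves the first claim. If $\iota\geq2$, then $A=\sigma_1\cup\sigma_2$. The two corresponding charts contain the open torus and meet every toric divisor, which proves the second claim. For the third, let $W'$ and $W''$ be the parts of $W_\Sigma$ indexed by $\sigma_1$ and by $A\setminus\sigma_1\subset\sigma_2$. Each of these sets is part of a basis of $N$, and the coefficients $c_\alpha$ are non-zero.
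\end{proof}

The divisors indexed by the complement of a maximal cone form a basis of the Picard group, which has rank $\rho=|A|-n$. Counting elements in the first claim gives $\iota\rho\leq n+\rho$, and so recovers the smooth case of Casagrande's inequality \cite{Ca}.

The first claim is optimal for $(\PP^{\iota-1})^\rho$, where the complements exhaust $A$. The hypothesis $\iota\geq2$ in the other two claims is needed: the fan of the blow-up of $\PP^2$ at two invariant points has five rays, and two cones contain at most four.

\subsection{Limits of the method}

\begin{ex}\label{ex:blowup}
Let $\X$ be the blow-up of $\PP^3$ at a point. Its Cox variables are $x_0$ of degree $H$, the variables $x_1,x_2,x_3$ of degree $H-E$, and $y$ of degree $E$. We have $-K=2\mathcal L$ with $\mathcal L=2H-E$ ample. The vertex monomials of $\mathcal L$ are $x_0x_j$ and $x_j^2y$ for $j=1,2,3$. Two of the coprime pairs in Corollary~\ref{cor:ci} are
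\[(x_0x_1,\ x_2^2y)\qquad\text{and}\qquad(x_0x_1,\ x_3^2y).\]
Averaging their exponents gives the nef partition $(x_0x_1,\ x_2x_3y)$. No nef partition for this splitting consists of two vertex monomials. An answer to Oda's question must therefore use lattice points other than vertices.
\end{ex}

\begin{ex}\label{ex:tetra}
Let $P\subset\RR^3$ be the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These are its only lattice points. Their coordinate sums are even, so the point $(1,1,1)\in2P$ is not a sum of two of them. Thus \eqref{eq:oda} fails on the toric variety of $P$, although that variety is simplicial and Corollary~\ref{cor:supports} applies to it.
\end{ex}

\begin{ex}\label{ex:demicube}
Corollary~\ref{cor:supports} is false for non-simplicial fans. Let $P\subset\RR^5$ be the convex hull of the vectors in $\{0,1\}^5$ with even coordinate sum, and let $\mathcal L$ be the associated ample line bundle. Each of the ten inequalities $0\leq p_j\leq1$ defines a facet of $P$. The point $(1,1,1,1,1)\in2P$ is at lattice distance one from the ten corresponding facets of $2P$. If its monomial lay in $B^2$, there would be two vertices of $P$ such that each of these ten facets contains at least one of them. The two vertices would then be complementary $0/1$ vectors, which is impossible by parity. Hence $S_{2\mathcal L}\not\subset B^2$.
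\end{ex}

\end{document}
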